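\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{Spectral limit shape and sharp stability threshold of material flow systems on sparse random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large deviation and random matrix methods are used to determine the stability of a material flow model on Erd\H{o}s--R\'enyi networks with $N$ units and Gaussian input-output coefficients. The mean connectivity $c$ may be constant, or may grow at any rate $o(\log N)$. We prove that the complex spectrum of the interaction matrix, divided by $\sqrt{\log N}$, converges to a deterministic set. This set is a cross together with a two-dimensional body, and it takes the place of the ellipse on which the phase diagram of Anand and Galla rests. Stability is lost at a sharp threshold proportional to $\sqrt{c/\log N}$. We find the arms of the cross for every degree of symmetry $\Gamma$ of the couplings, and show that flux balance changes their lengths once $|\Gamma|>1/2$. For uncorrelated couplings the phase boundary is obtained explicitly. It has three branches, one of which is due to chains of four production units.
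\end{abstract}

\section{Introduction}\label{sec:intro}

Stocks and production rates fluctuate even when demand is steady. One possible cause is the feedback between producers, each of whom adjusts output in response to inventories that others fill and deplete. Whether this feedback damps or amplifies a disturbance is a question about the eigenvalues of a large matrix. Since the work of May \cite{May} such questions have been studied by drawing the matrix at random; see \cite{MB} for an application to networks of firms.

Helbing et al.\ \cite{Helbing} proposed a model of this feedback involving stocks, production rates and prices. Anand and Galla \cite{AG} placed it on random graphs with Gaussian couplings of strength $J/\sqrt c$. Their main result is a phase diagram for the dilute limit $c\to\infty$, $c/N\to0$. It is derived by the replica method from the elliptic law \cite{Sommers}, and it has a critical coupling of order one that does not depend on $c$. For finite $c$ they report numerical results.

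The elliptic law has since been proved for classes of sparse matrices \cite{CO}. It describes all but a vanishing fraction of the eigenvalues, however, and one eigenvalue is enough to cause an instability. For symmetric matrices, eigenvalues are known to leave the bulk when $c$ falls to order $\log N$ \cite{BBK,ADK,TY}. The closest rigorous result to ours is that of Ganguly and Nam \cite{GN}: for symmetric Gaussian weights and constant $c$, the largest eigenvalue is $(1+o(1))\sqrt{2\log N}$. Other weight distributions are treated in \cite{GHN}, and singular values of directed networks in \cite{Han}. For asymmetric weights on undirected graphs, cavity and numerical studies show that the leading eigenvalue typically diverges with $N$ \cite{MCN,VNC}. Valigi et al.\ \cite{VBNBC} describe the spectral tails in a single-defect approximation. Their defects are, to leading order, stars, whose eigenvalues lie on the real and imaginary axes. In a flow network the stable region is not a half-plane, so neither the largest real part nor the tails on the axes decide stability. One needs the extent of the spectrum in every direction.

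The aim of this paper is to find that extent for all $c=o(\log N)$, with proofs and with the flux balance constraint imposed exactly. We show that the rescaled spectrum has a limit shape (Theorem~\ref{thm:shape}), and we determine its geometry (Theorems~\ref{thm:cross}--\ref{thm:zero}). This gives a sharp threshold
\[
J_c=\Big(1+\frac{\widehat d}{\alpha}\Big)\sqrt{\frac{t_c\,c}{\log N}}
\]
(Theorem~\ref{thm:threshold}), where $\alpha$ and $\widehat d$ describe prices and demand. The constant $t_c$ depends only on $\Gamma$ and on one combination $r$ of the control policies. For $\Gamma=0$ we compute it for all $r$ (Theorem~\ref{thm:phase}). These results solve the finitely connected model of \cite{AG} to leading order. They also correct the dilute phase diagram when $1\ll c\ll\log N$: there the system is unstable for every fixed $J>0$. We make no claim about $c$ of order $\log N$ or larger.

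Sect.~\ref{sec:model} defines the model. Sect.~\ref{sec:sol} reduces stability to a spectral problem and describes the limit shape. The phase behaviour is worked out in Sect.~\ref{sec:results}, and Sect.~\ref{sec:concl} concludes. Appendix~\ref{app:rmt} contains the convergence proof, and Appendix~\ref{app:chain} two inequalities for chains.

\section{Model Definitions}\label{sec:model}

\subsection{Control policies}

There are $N$ production units. Let $s,q,p\in\mathbb R^N$ be the deviations of stocks, production rates and prices from equilibrium. With homogeneous policies the linearised dynamics of \cite{Helbing,AG} is
\begin{equation}\label{eq:dyn}
\dot s=-\mathbf Aq+\widehat d\,p,\qquad \dot q=-(\nu s+\gamma q+\mu\dot s),\qquad \dot p=\dot q/\alpha .
\end{equation}
The parameters $\nu>0$, $\mu>0$ and $\gamma\ge0$ measure the response of production to excess stock, to stock accumulation and to excess production. The price responsiveness is $1/\alpha>0$, and $\widehat d\ge0$ is the slope of the demand function. None of them depends on $N$.

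\subsection{Interaction matrices}

Let $G$ be an Erd\H{o}s--R\'enyi graph with edge probability $c/N$, adjacency matrix $(c_{ij})$ and degrees $k_i$. We write $L=\log N$ and assume throughout that
\begin{equation}\label{eq:range}
c_0\le c=o(L)\qquad\text{for some constant }c_0>0 .
\end{equation}
Each edge carries an independent centred Gaussian pair $(x_{ij},x_{ji})$ with unit variances and covariance $\Gamma\in[-1,1]$. The input-output matrix is
\begin{equation}\label{eq:A}
\mathbf A=-I+\frac J{\sqrt c}\,U,\qquad u_{ij}=c_{ij}\,(x_{ij}-\theta\bar x_i),\qquad \bar x_i=\frac1{k_i}\sum_{j\sim i}x_{ij},
\end{equation}
with $\bar x_i=0$ if $k_i=0$. The model of \cite{AG} has $\theta=1$, which enforces the flux balance $\sum_ja_{ij}=-1$. We also allow $\theta=0$, the standard sparse elliptic ensemble, so as to isolate the effect of this constraint. For $\theta=1$ the row of $U$ belonging to a leaf vanishes.

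On any finite graph $T$, consider vectors indexed by the directed edges $(i,j)$. Let $R$ reverse each edge, and let $C=I+\Gamma R$. For $\theta=1$, let $\Pi$ be the orthogonal projection that subtracts the mean over the edges leaving each vertex; for $\theta=0$, let $\Pi=I$. We denote by $U_T(\xi)$ the matrix with zero diagonal whose entries on the edges are
\begin{equation}\label{eq:u}
u=\Pi\,C^{1/2}\xi .
\end{equation}
Then $U=U_G(\xi)$ for a standard Gaussian vector $\xi$. We abbreviate ``with probability tending to one as $N\to\infty$'' by w.h.p.

\section{Model Solutions}\label{sec:sol}

\subsection{Linear stability analysis}

The vector $p-q/\alpha$ is conserved by Eq.~\eqref{eq:dyn} and accounts for $N$ zero modes. As shown in \cite{Helbing,AG}, the other $2N$ eigenvalues are the roots of
\begin{equation}\label{eq:quad}
\lambda^2+(\gamma+\mu w)\lambda+\nu w=0,\qquad w=\widehat d/\alpha-E,\quad E\in\spec\mathbf A .
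\end{equation}
The system is \emph{stable} if all these roots have negative real part, and \emph{unstable} if one has positive real part. Put
\begin{equation}\label{eq:scaled}
w_0=1+\frac{\widehat d}{\alpha},\qquad r=\frac{\nu}{\mu^2w_0},\qquad t=\frac{J^2L}{c\,w_0^2}.
\end{equation}
Then $w=w_0(1-z)$, where $z=x+\ii y$ runs over $\sqrt t\,\spec(U/\sqrt L)$.

\begin{lemma}\label{lem:stab}
Let $\gamma=0$ and $D(z)=(1-x)^3-y^2(r-1+x)$. Both roots of Eq.~\eqref{eq:quad} have negative real part if $z$ lies in $\Omega=\{x<1,\ D(z)>0\}$. One root has positive real part if $x>1$ or $D(z)<0$.
\end{lemma}

\begin{proof}
In units of $\mu w_0$ the equation reads $\lambda^2+(1-z)(\lambda+r)=0$. Expressing the coefficients through the roots gives $\re(\lambda_1+\lambda_2)=x-1$ and $rD(z)=\re\lambda_1\,\re\lambda_2\,|\lambda_1+\bar\lambda_2|^2$.
\end{proof}

The region $\Omega$ narrows to a cusp at $z=1$. Eigenvalues with a small real part can therefore be unstable.

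\subsection{The limit shape of the spectrum}

Define
\begin{equation}\label{eq:K}
K=\text{closure of }\bigcup\big\{\spec U_T(\xi):\ T\text{ a finite tree},\ |\xi|^2\le2\big\}.
\end{equation}
This set is compact, since $|u|\le\sqrt2\,|\xi|$, and it is star-shaped about the origin. It is symmetric in both axes, because the matrices are real and trees are bipartite.

\begin{theorem}\label{thm:shape}
Assume \eqref{eq:range}, and let $\Gamma\in[-1,1]$ and $\theta\in\{0,1\}$. The Hausdorff distance between $\spec(U/\sqrt L)$ and $K$ tends to zero in probability.
\end{theorem}

The proof is in Appendix~\ref{app:rmt}. The condition $|\xi|^2\le2$ has a simple meaning. Each tree occurs $N^{1-o(1)}$ times in $G$, and a given copy carries weights close to $\sqrt L\,\xi$ with probability about $N^{-|\xi|^2/2}$. Note that $K$ does not depend on $c$.

The characteristic polynomial of $U_T(\xi)$ depends only on the edge products $p_e=u_{ij}u_{ji}$, where $e=\{i,j\}$. We may therefore replace $U_T(\xi)$ by $H_++H_-$. Here $H_+$ is real symmetric, with entries $\sqrt{p_e}$ on the edges with $p_e>0$, and $H_-$ is real antisymmetric, with entries $\pm\sqrt{-p_e}$ on the edges with $p_e<0$. We write $W_+$ and $W_-$ for the sums of $|p_e|$ over the positive and the negative edges.

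\subsection{Extent along the axes}

Let $m_\pm=m(\pm\Gamma)$, where $m(\Gamma)=1+\Gamma$ if $\theta=0$, and
\begin{equation}\label{eq:m}
m(\Gamma)=\max_{|\zeta|\le1}(\zeta+\Gamma\zeta^2)=
\begin{cases}1+\Gamma,&\Gamma\ge-1/2,\\ 1/(4|\Gamma|),&\Gamma\le-1/2,\end{cases}
\qquad\text{if }\theta=1 .
\end{equation}

\begin{theorem}\label{thm:cross}
The set $K$ is contained in the rectangle $\{x^2\le m_+,\ y^2\le m_-\}$. It contains the cross $[-\sqrt{m_+},\sqrt{m_+}]\cup\ii[-\sqrt{m_-},\sqrt{m_-}]$.
\end{theorem}

\begin{proof}
Let $F$ be a subtree of $T$, and let the subscript $F$ denote restriction to its directed edges. Write $u_F=\Phi\xi$. Then
\begin{equation}\label{eq:pF}
\sum_{e\in F}p_e=\tfrac12\,\xi^{\mathsf T}\Phi^{\mathsf T}R_F\Phi\,\xi,\qquad \Phi\Phi^{\mathsf T}=(\Pi+\Gamma\,\Pi R\Pi)_F .
\end{equation}
The projection $\Pi$ couples only edges that leave the same vertex, and an edge of $T$ joining two vertices of $F$ belongs to $F$. Hence $(\Pi R\Pi)_F=\Pi_FR_F\Pi_F$. The nonzero eigenvalues of $\Phi^{\mathsf T}R_F\Phi$ are therefore those of
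\[
R_F\Phi\Phi^{\mathsf T}=Z+\Gamma Z^2,\qquad Z=R_F\Pi_F .
\]
Since $0\le\Pi_F\le I$, the eigenvalues of $Z$ are real and lie in $[-1,1]$. They equal $\pm1$ if $\theta=0$. For $|\xi|^2\le2$ it follows that $-m_-\le\sum_{e\in F}p_e\le m_+$.

Every eigenvalue of $H_++H_-$ satisfies $|x|\le\|H_+\|$ and $|y|\le\|H_-\|$. The matrix $H_+$ is a direct sum over the components $F$ formed by the positive edges. Each block has symmetric spectrum, so its squared norm is at most half its squared Frobenius norm, which is $\sum_{e\in F}p_e\le m_+$. The same argument gives $\|H_-\|^2\le m_-$.

For $\theta=0$ a single edge attains both bounds. For $\theta=1$, take a vertex of degree $n$. Attach $n'-1$ leaves to each of $k<n$ of its neighbours, and let $F$ be the star formed by these $k$ edges. Every other edge ends in a leaf and has $p_e=0$. So $U_T(\xi)$ has the eigenvalues $\pm(\sum_{e\in F}p_e)^{1/2}$. The indicator vectors of the outgoing and incoming edges of $F$ are eigenvectors of $\Pi_F$, with eigenvalues $1-k/n$ and $1-1/n'$, and $R_F$ exchanges them. Thus $Z$ has eigenvalues $\pm\zeta$ with $\zeta^2=(1-k/n)(1-1/n')$. These values are dense in $[-1,1]$. Choosing $\xi$ as an eigenvector in Eq.~\eqref{eq:pF} with $|\xi|^2=2$, we approach both $m_+$ and $-m_-$.
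\end{proof}

\subsection{The spectrum away from the axes}

Stars produce only real or imaginary eigenvalues. We now show that elsewhere the relevant trees are paths whose edge products alternate in sign.

A \emph{chain} consists of alternating signs $\varepsilon_k=\pm1$ and real numbers $d_0,\dots,d_{n+1}$ such that
\[
d_0=d_1=d_n=d_{n+1}=0,\qquad \ell_k:=d_{k-1}+d_{k+1}>0\quad(1\le k\le n).
\]
For $xy\ne0$ and $|\Gamma|<1$, set
\begin{equation}\label{eq:I}
\omega_k=\frac{x^2(d_k+\varepsilon_kd_{k+1})^2+y^2(d_k-\varepsilon_kd_{k+1})^2}{\ell_k\ell_{k+1}},\qquad
I_\Gamma(z)=\inf_{\text{chains}}\ \sum_{k=1}^{n-1}\frac{\omega_k}{1+\varepsilon_k\Gamma}.
\end{equation}
Each chain contributes a linear function of $(x^2,y^2)$. So $I_\Gamma$ is concave in these variables, hence continuous for $xy\neq0$, and its sublevel sets are unions of centred ellipses.

\begin{lemma}\label{lem:chain}
Let $xy\neq0$. For every chain, the path with edge products $\varepsilon_k\omega_k$ has the eigenvalue $z$. Conversely, if a tree with real edge products has the eigenvalue $z$, then some chain satisfies $\sum_{\varepsilon_k=\pm1}\omega_k\le W_\pm$ for both signs.
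\end{lemma}

\begin{proof}
Given a chain, put
\begin{equation}\label{eq:f}
f_k=z\,d_{k+1}+\varepsilon_k\bar z\,d_k .
\end{equation}
Then $f_0=f_n=0$, $|f_k|^2=\omega_k\ell_k\ell_{k+1}$, and
\begin{equation}\label{eq:flux}
z\ell_k=f_k+\varepsilon_{k-1}\bar f_{k-1}\qquad(1\le k\le n).
\end{equation}
Consider the tridiagonal matrix with $f_k/\sqrt{\ell_k\ell_{k+1}}$ above the diagonal and $\varepsilon_k\bar f_k/\sqrt{\ell_k\ell_{k+1}}$ below it. Its edge products are $\varepsilon_k\omega_k$, and Eq.~\eqref{eq:flux} says that $(\sqrt{\ell_k})_k$ is an eigenvector with eigenvalue $z$.

For the converse, count edges with $p_e=0$ as positive. As there are no cycles, we can assign integer levels to the vertices so that every edge joins two levels $k$, $k+1$ and has sign $\varepsilon_k=(-1)^k$. Choose the matrix whose block from level $k$ to level $k+1$ is $M_k$, with entries $\sqrt{|p_e|}$, and whose opposite block is $\varepsilon_kM_k^{\mathsf T}$. Let $(\psi_k)$ be an eigenvector, split by levels. Put $\ell_k=|\psi_k|^2$ and $f_k=\psi_k^*M_k\psi_{k+1}$. Take a maximal run of levels with $\ell_k>0$, and relabel it $1,\dots,n$. Then $f_0=f_n=0$, and the eigenvalue equation gives Eq.~\eqref{eq:flux}.

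The numbers $z$ and $\bar z$ are linearly independent over $\mathbb R$. So we can write $f_k=z\,d_{k+1}+\bar z\,b_k$ with real coefficients, and we set $d_0=0$. Comparing coefficients in Eq.~\eqref{eq:flux} gives $b_k=\varepsilon_kd_k$ and $\ell_k=d_{k-1}+d_{k+1}$. The conditions $f_0=f_n=0$ give $d_1=d_n=d_{n+1}=0$. We have obtained a chain, and $\omega_k=|f_k|^2/(\ell_k\ell_{k+1})\le\|M_k\|_{\rm F}^2$.
\end{proof}

\begin{theorem}\label{thm:body}
Let $|\Gamma|<1$, and let $K'$ be the part of $K$ off the axes. If $\theta=0$, then $K'=\{I_\Gamma\le1\}$. If $\theta=1$, then
\begin{equation}\label{eq:sandwich}
\{I_\Gamma\le1\}\subset K'\subset\{I_\Gamma\le(1-\Gamma^2)^{-1}\}.
\end{equation}
In both cases every point of $K'$ satisfies
\begin{equation}\label{eq:half}
(1-\Gamma)x^2+(1+\Gamma)y^2\le\tfrac12,\qquad x^2+y^2\le\tfrac12(1+|\Gamma|).
\end{equation}
\end{theorem}

\begin{proof}
Suppose $I_\Gamma(z)<1$, and take a chain for which the sum in Eq.~\eqref{eq:I} is less than one. On the path put $x_{k,k+1}=\sqrt{\omega_k}$ and $x_{k+1,k}=\varepsilon_k\sqrt{\omega_k}$. The corresponding $\xi$ has $\frac12|\xi|^2=\sum_k\omega_k/(1+\varepsilon_k\Gamma)<1$. So $z\in K$ if $\theta=0$. If $\theta=1$, attach many leaves with zero weights to every vertex of the path. The rows of the leaves vanish and the row means tend to zero, so again $z\in K$. Points with $I_\Gamma(z)=1$ follow by scaling.

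Conversely, let $z$ be an off-axis eigenvalue of $U_T(\xi)$ with $|\xi|^2\le2$. If $\theta=0$, an edge contributes
\[
\frac{(x_{ij}+x_{ji})^2}{4(1+\Gamma)}+\frac{(x_{ij}-x_{ji})^2}{4(1-\Gamma)}
\]
to $\frac12|\xi|^2$. Hence $W_+/(1+\Gamma)+W_-/(1-\Gamma)\le1$, and Lemma~\ref{lem:chain} gives $I_\Gamma(z)\le1$.

For either $\theta$, put $v=\frac12|u|^2\ge W_++W_-$ and $\sigma=\frac12u^{\mathsf T}Ru=W_+-W_-$. The Cauchy--Schwarz inequality applied to $|u|^2=\xi^{\mathsf T}C^{1/2}u$ gives $v^2\le v+\Gamma\sigma$. Therefore $v\le1+|\Gamma|$, and $v-\Gamma\sigma\le v^2/(v+\Gamma\sigma)\le1$. It follows that
\begin{equation}\label{eq:W}
(1-\Gamma)W_++(1+\Gamma)W_-\le1,\qquad W_++W_-\le1+|\Gamma| .
\end{equation}
The first inequality and Lemma~\ref{lem:chain} prove \eqref{eq:sandwich}. Finally, $\pm z$ and $\pm\bar z$ are four distinct eigenvalues. The Schur triangular form gives $4x^2\le\|H_+\|_{\rm F}^2=2W_+$, and likewise $4y^2\le2W_-$. Thus \eqref{eq:W} implies \eqref{eq:half}. All these bounds pass to the closure.
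\end{proof}

For $\Gamma=0$ the inclusions \eqref{eq:sandwich} are equalities. We can then evaluate the infimum exactly in all directions within $30^\circ$ of an axis.

\begin{theorem}\label{thm:zero}
Write $I_0(z)=|z|^2\varphi(\kappa)$, where $\kappa=(x^2-y^2)/|z|^2$. Then
\begin{equation}\label{eq:exact}
I_0(z)=2|z|^2+4\min(x^2,y^2)\qquad\text{for }\tfrac12\le|\kappa|<1 .
\end{equation}
For $|\kappa|<\frac12$ we have $3.22-0.44|\kappa|\le\varphi(\kappa)\le2\sqrt{3(1-\kappa^2)}$.
\end{theorem}

\begin{proof}
The function $\varphi$ is concave and even, and $\varphi\ge2$ by \eqref{eq:half}. The chain with $n=4$, $d_2=d_3=1$ and $\varepsilon_1=1$ has $(\omega_1,\omega_2,\omega_3)=(|z|^2,4y^2,|z|^2)$. By evenness, $\varphi(\kappa)\le4-2|\kappa|$. In Appendix~\ref{app:chain} we prove that $\varphi(\frac12)\ge3$ and $\varphi(0)\ge3.22$. Concavity on $[0,\frac12]$ and on $[\frac12,1)$ then gives both lower bounds. For the remaining upper bound take $n=5$, $\varepsilon_1=1$ and $(d_2,d_3,d_4)=(\frac12+\kappa h,\,h,\,\frac12-\kappa h)$. For $|z|=1$ the sum in Eq.~\eqref{eq:I} equals $3/(2h)+2h(1-\kappa^2)$. Now choose $h^2=3/(4(1-\kappa^2))$.
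\end{proof}

In the diagonal sectors these bounds locate the boundary of $K$ to within five per cent. This is enough to find the phase boundary exactly.

\section{Results}\label{sec:results}

We now return to the flow model, $\theta=1$.

\subsection{Instability at fixed coupling strength}

\begin{corollary}\label{cor:growth}
Assume \eqref{eq:range}. Fix $J>0$, $\gamma\ge0$ and $\Gamma\in[-1,1]$, and let $\lambda_{\max}$ be a root of Eq.~\eqref{eq:quad} with largest real part. Then
\[
\frac{\re\lambda_{\max}}{\mu J\sqrt{L/c}}\longrightarrow\sqrt{m_+}\ge\frac12\qquad\text{in probability.}
\]
\end{corollary}

\begin{proof}
Uniformly in $w$, the roots of Eq.~\eqref{eq:quad} are $-\mu w+O(1)$ and $O(1)$. Apply Theorems~\ref{thm:shape} and~\ref{thm:cross}, and use $L/c\to\infty$.
\end{proof}

So no fixed policy stabilises a large network in this range of connectivities. This includes $\Gamma=-1$, where the matrix without flux balance has a purely imaginary spectrum.

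\subsection{The stability threshold}

From now on we take $\gamma=0$, as in the phase diagrams of \cite{AG}. Define
\[
t_c=\sup\{t:\sqrt t\,K\subset\Omega\},\qquad t_{\rm re}=\frac1{m_+},\qquad t_{\rm im}=\frac1{m_-\,(r-1)},
\]
with $t_{\rm im}=\infty$ if $r\le1$.

\begin{theorem}\label{thm:threshold}
Assume \eqref{eq:range}, let $J$ depend on $N$, and put $J_c=w_0\sqrt{t_c\,c/\log N}$. The system is stable w.h.p.\ if $\limsup J/J_c<1$, and unstable w.h.p.\ if $\liminf J/J_c>1$. Moreover $0<t_c\le\min(t_{\rm re},t_{\rm im})$. If $|\Gamma|<1$, there are $0<r_-<r_+<\infty$ such that $t_c=t_{\rm re}$ for $r\le r_-$ and $t_c=t_{\rm im}$ for $r\ge r_+$.
\end{theorem}

\begin{proof}
The open set $\Omega$ contains the origin, so $t_c>0$. The two arms of the cross leave $\Omega$ at $t_{\rm re}$ and $t_{\rm im}$, which gives the upper bound. For $t<t_c$ a neighbourhood of $\sqrt t\,K$ lies in $\Omega$. Stability follows from Theorem~\ref{thm:shape} and Lemma~\ref{lem:stab}.

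The set $\sqrt{t_c}\,K$ contains a point $z\notin\Omega$. By symmetry we may take $x\ge0$, since replacing $x$ by $|x|$ does not increase $D$. Either $x\ge1$, or $y^2(r-1+x)\ge(1-x)^3>0$. In both cases every multiple $\rho z$ with $\rho>1$ lies in the open set $\{x>1\}\cup\{D<0\}$. As $K$ is star-shaped, Theorem~\ref{thm:shape} gives instability when $t$ is bounded and stays away from $t_c$. For large $t$ the real arm of the cross gives it directly.

Now let $|\Gamma|<1$. By \eqref{eq:half}, the points of $K'$ satisfy $x^2\le m'_+$ and $y^2\le m'_-$, where
\[
m'_\pm=\tfrac12\min\{1+|\Gamma|,\ (1\mp\Gamma)^{-1}\}.
\]
Comparison with Eq.~\eqref{eq:m} shows that $m'_\pm<m_\pm$. Put $r_-=1-(m'_+/m_+)^{1/2}$. If $r\le r_-$ and $t<t_{\rm re}$, then all points of $\sqrt t\,K'$ have $x\le1-r$ and so lie in $\Omega$. If instead $t<t_{\rm im}$, these points satisfy $y^2(r-1)\le m'_-/m_-<1$ and $|x|=O(r^{-1/2})$. They lie in $\Omega$ once $r$ is large, and then also $t_{\rm im}<t_{\rm re}$.
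\end{proof}

\subsection{Uncorrelated couplings}

Anand and Galla suggest that $\Gamma\approx0$ is the realistic case. For $\Gamma=0$ the threshold can be given for all policies. Define
\[
h_r(x)=\frac{(1-x)^3}{r-1+x},\qquad \Theta_r(A,B)=\inf_{\max(0,1-r)<x\le1}\big[Ax^2+B\,h_r(x)\big].
\]
The ellipse $Ax^2+By^2\le t$ first leaves $\Omega$ at $t=\Theta_r(A,B)$.

\begin{theorem}\label{thm:phase}
For $\Gamma=0$ and every $r>0$,
\begin{equation}\label{eq:phase}
t_c=\min\Big\{1,\ \frac1{(r-1)_+},\ \Theta_r(2,6)\Big\}.
\end{equation}
The minimum equals the first term for $r\le1.75$ and the second for $r\ge2.1$. At $r=2$ the third term is strictly the smallest.
\end{theorem}

\begin{proof}
The set $K$ contains the unit cross and the ellipse $2x^2+6y^2\le1$. So $t_c$ is at most the right-hand side of Eq.~\eqref{eq:phase}. By Theorems~\ref{thm:body} and~\ref{thm:zero}, $K'$ is covered by the four ellipses $Ax^2+By^2\le1$ with
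\[
(A,B)=(2,6),\quad(2.78,\,3.66),\quad(3.66,\,2.78),\quad(6,2).
\]
It remains to show that the last three do not lower the minimum.

The quantity $\Theta_r$ is non-increasing in $r$, and $(r-1)\Theta_r$ is non-decreasing for $r>1$. The function $h_r$ is convex, being a product of non-negative decreasing convex functions. Replacing it by its tangent at a point $x_0$ gives
\[
\Theta_r(A,B)\ge B\big(h_r(x_0)+\beta x_0\big)-\frac{B^2\beta^2}{4A},\qquad \beta=h_r(x_0)\Big(\frac3{1-x_0}+\frac1{r-1+x_0}\Big).
\]
Substitution yields the following lower bounds.
\begin{center}
\begin{tabular}{c|cccccc}
$(A,B)$&$(6,2)$&$(3.66,2.78)$&$(2.78,3.66)$&$(2.78,3.66)$&$(2,6)$&$(2,6)$\\ \hline
$r$&2&2&1.93&2.04&1.75&2.1\\
$x_0$&0.25&0.375&0.46&0.45&0.59&0.57\\
$\Theta_r\ge$&1.04&1.008&1.002&0.971&1.002&0.933
\end{tabular}
\end{center}
By the two monotonicity properties, the first two columns show that $\Theta_r\ge\min\{1,1/(r-1)_+\}$ for all $r$ for those two ellipses. The next two columns give the same bound for $(2.78,3.66)$ when $r\le1.93$ or $r\ge2.04$. In between,
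\[
\Theta_r(2.78,3.66)\ge0.971>0.968\ge\Theta_{1.93}(2,6)\ge\Theta_r(2,6),
\]
where $0.968$ comes from inserting $x=0.58$. This proves Eq.~\eqref{eq:phase}. The last two columns give the stated ranges, and $x=0.58$ gives $\Theta_2(2,6)<0.955$.
\end{proof}

The three terms correspond to three kinds of defect. The first is a link or star with positive products, which starts to grow exponentially. The second is a link or star with negative products, which starts to oscillate. The third is a chain of four units, made of two positive links of equal strength joined by a negative link. No star can produce its eigenvalues.

\subsection{Effects of control policies and symmetry}

Since $\Omega$ shrinks as $r$ grows, $t_c$ is non-increasing in $r$. Hence $J_c$ increases with the price responsiveness $1/\alpha$ and is non-decreasing in $\mu$. These are the trends reported in \cite{AG}. In the two outer regimes of Theorem~\ref{thm:threshold},
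\[
J_c=\frac{w_0}{\sqrt{m_+}}\sqrt{\frac c{\log N}}\quad(r\le r_-),\qquad
J_c=\frac{\mu\,w_0^{3/2}}{\sqrt{m_-(\nu-\mu^2w_0)}}\sqrt{\frac c{\log N}}\quad(r\ge r_+).
\]
Once $r\le r_-$, a stronger response to stock accumulation brings no further gain. The reference parameters of \cite{AG} are $\alpha=\nu=1$, $\mu=0.07$ and $\widehat d=10$. They give $r\approx18.6$, and so $J_c\approx2.63\sqrt{c/\log N}$ at $\Gamma=0$.

The role of symmetry differs from that in the elliptic phase diagram, which has no phase of growing oscillations at $\Gamma=1$. Here flux balance gives $m_+=2$ and $m_-=1/4$ at $\Gamma=1$, so that $t_c\le t_{\rm im}<t_{\rm re}$ whenever $r>9$. A positive real root of $\lambda^2+(1-z)(\lambda+r)=0$ requires $z>1$, and w.h.p.\ this does not occur when $t<t_{\rm re}$ is fixed. For $t_c<t<t_{\rm re}$ the system is therefore unstable and every growing mode oscillates, although the underlying coefficients $x_{ij}$ are fully symmetric.

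\section{Conclusion}\label{sec:concl}

We have determined the limit of the rescaled spectrum, and with it the stability threshold, of Gaussian material flow networks with connectivity $o(\log N)$. The main findings are: (i) the critical coupling scales as $\sqrt{c/\log N}$; (ii) the extreme eigenvalues fill a cross and a two-dimensional body; (iii) flux balance lengthens the shorter arm of the cross when $|\Gamma|>1/2$; and (iv) for uncorrelated couplings the phase boundary is given by Eq.~\eqref{eq:phase}.

Some questions remain open. For $\theta=1$ and $\Gamma\neq0$ the body is characterised by Eq.~\eqref{eq:K}, but the chain formula only brackets it, so $t_c$ is not explicit for all $r$. For $\Gamma=0$ we have not found its exact boundary in the diagonal sectors. Our stability statements cover every component of the network, whereas the instability is exhibited on small components. We have not proved it for the giant component taken alone. Finally, the results are asymptotic and come without a rate. At $N=100$, the size used for most of the numerical work in \cite{AG}, $\log N$ is comparable to the connectivities studied there.

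\appendix

\section{Random Matrix Theory}\label{app:rmt}

We prove Theorem~\ref{thm:shape}. Separating rare large weights from a remainder of small norm follows the strategy of \cite{GN}, and deleting exceptional vertices goes back to \cite{FO}. The additional difficulties here are the growing connectivity, the row means, and the sensitivity of non-normal spectra to perturbations.

\subsection{Every point of $K$ is approached}

Fix a tree $T$ with $k$ vertices and a vector $\xi_0$ with $|\xi_0|^2<2$. Let $n_T$ be the number of components of $G$ isomorphic to $T$. By \eqref{eq:range},
\[
\mathbb En_T=N^{1+o(1)}c^{k-1}e^{-kc}=N^{1-o(1)},\qquad \mathbb En_T(n_T-1)\le(1-c/N)^{-k^2}(\mathbb En_T)^2 .
\]
So $n_T=N^{1-o(1)}$ w.h.p. The weights on these components are independent. On each, $\xi/\sqrt L$ falls into a given small ball around $\xi_0$ with probability at least $N^{-1+\delta}$, for some $\delta>0$. W.h.p.\ this happens on some component, and the eigenvalues of that component are eigenvalues of $U$. Eigenvalues depend continuously on $\xi$, and $K$ is compact. Hence for every $\epsilon>0$, w.h.p.\ every point of $K$ is within $\epsilon$ of $\spec(U/\sqrt L)$.

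\subsection{Heavy vertices}

Fix $\epsilon,\eta\in(0,1)$. The bound $\mathbb P(k_i\ge s)\le(ec/s)^s$ shows that w.h.p.\ all degrees are at most some deterministic $\Delta=o(L)$. In this subsection we condition on such a graph. We use the following consequence of the Chernoff bound. If $o(L)$ centred jointly Gaussian variables $y_i$ have covariance matrix at most $\sigma^2I$, then for fixed $s>0$
\begin{equation}\label{eq:chi}
\mathbb P\Big(\sum_iy_i^2\ge sL\Big)\le N^{-s/(2\sigma^2)+o(1)} .
\end{equation}
Put $g_i=\sqrt{k_i}\,\bar x_i$. Each of the families $(x_{ij})$ and $(g_i)$ has covariance matrix at most $2I$. Call a vertex $v$ \emph{heavy} if
\begin{equation}\label{eq:heavy}
\sum_{j\sim v}(x_{vj}^2+x_{jv}^2)>\eta L\qquad\text{or}\qquad\sum_{i\sim v}g_i^2\,\mathbf 1\{g_i^2\le\eta L\}>3\eta L,
\end{equation}
and \emph{light} otherwise. A given vertex is heavy with probability at most $N^{-\eta/4+o(1)}$. Fix an integer $M>8/\eta$. Call a set of vertices \emph{linked} if it is connected by steps of graph distance at most two. There are at most $N(2M\Delta^2)^{2M}=N^{1+o(1)}$ linked sets of size at most $2M$.

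\emph{Step 1: w.h.p.\ the ball of radius $4M+2$ around every heavy vertex is a tree.} The expected number of cycles of bounded length in $G$ is $L^{O(1)}$. So w.h.p.\ only $N^{o(1)}$ vertices have a ball that is not a tree, and w.h.p.\ none of them is heavy.

\emph{Step 2: w.h.p.\ no linked set of $2M$ vertices consists of heavy vertices.} Such a set would contain a subset $S$ of $M$ vertices that all satisfy the same inequality in \eqref{eq:heavy}. If it is the first, the squared weights on the edges touching $S$ sum to more than $M\eta L/2$. If it is the second, let $n_i$ be the number of neighbours of $i$ in $S$. By Step 1 the edges touching $S$ form a forest, so $\sum_{i:n_i\ge1}(n_i-1)\le M-1$. It follows that
\[
\sum_{i:n_i\ge1}g_i^2>3M\eta L-(M-1)\eta L>2M\eta L .
\]
By \eqref{eq:chi}, each event has probability at most $N^{-M\eta/8+o(1)}$. A union bound finishes the step.

Write $U=U^{\rm h}+U^{\rm l}$, where $U^{\rm l}$ keeps the entries between light vertices. For a maximal linked set $S$ of heavy vertices, let $T_0(S)$ be the tree formed by the edges touching $S$. These trees are vertex-disjoint. So $U^{\rm h}$ is a direct sum of blocks $U_S$ supported on them, together with a zero block.

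\emph{Step 3: w.h.p.\ every block satisfies}
\begin{equation}\label{eq:block}
\spec U_S\subset\sqrt{(1+\epsilon)L}\;K,\qquad\|U_S\|_{\rm F}\le3\sqrt L .
\end{equation}
Let $S$ be any linked set of fewer than $2M$ vertices. The entries of $U$ on the edges touching $S$ are at most $4M\Delta$ linear functionals of $\xi$. Let $\xi_S$ be the orthogonal projection of $\xi$ onto their span. Replacing $\xi$ by $\xi_S$ leaves these entries unchanged. By \eqref{eq:chi} and a union bound, w.h.p.\ $|\xi_S|^2\le2(1+\epsilon)L$ for all such $S$. This gives the Frobenius bound.

Now let $S$ be a maximal linked set of heavy vertices. If $\theta=0$, then $U_S=U_{T_0(S)}(\xi_S)$. If $\theta=1$, let $T$ consist of all edges that touch a vertex of $T_0(S)$. By Step 1, $T$ is obtained from $T_0(S)$ by attaching leaves. The vector $\xi_S$ is supported on $T$, and the vertices of $T_0(S)$ have the same degrees in $T$ as in $G$. The rows of the added leaves in $U_T(\xi_S)$ vanish. So $U_T(\xi_S)$ is block triangular, with $U_S$ as a diagonal block. In both cases the first claim in \eqref{eq:block} follows from the definition of $K$.

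\subsection{The light part}

We show that w.h.p.
\begin{equation}\label{eq:light}
\|U^{\rm l}\|\le12\lambda,\qquad\lambda:=\sqrt{\eta L}.
\end{equation}
We use two results of Benaych-Georges, Bordenave and Knowles \cite{BBK}. For a Hermitian $N\times N$ matrix $H$, the nonbacktracking matrix is $\mathcal B_{(i,j),(k,l)}=H_{kl}\mathbf 1\{j=k\}\mathbf 1\{i\ne l\}$.
\begin{itemize}
\item[(a)] (Theorem 2.5 of \cite{BBK} with $q=\kappa=1$.) Suppose that the upper triangular entries of $H$ are independent and centred, with $|H_{ij}|\le1$ and $\mathbb E|H_{ij}|^2\le1/N$. Then w.h.p.\ the spectral radius of $\mathcal B$ is at most a universal constant.
\item[(b)] (Lemma 4.1 of \cite{BBK}.) A real $s>\max|H_{ij}|$ is an eigenvalue of $\mathcal B$ if and only if $M(s)-H(s)$ is singular. Here $H_{ij}(s)=sH_{ij}/(s^2-|H_{ij}|^2)$, and $M(s)$ is diagonal with entries $1+\sum_j|H_{ij}|^2/(s^2-|H_{ij}|^2)$.
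\end{itemize}

Let $X=(c_{ij}x_{ij})$, and let $Y$ be either of the Hermitian matrices $(X+X^{\mathsf T})/2$ and $(X-X^{\mathsf T})/(2\ii)$. At a light vertex, the row of $Y$ has Euclidean norm at most $\lambda$. Split $Y=H+Y'$, where $H$ keeps the entries of modulus at most $\tau=\sqrt{6\log L}$.

The support of $Y'$ is an Erd\H{o}s--R\'enyi graph of mean degree at most $2cL^{-3}\to0$, so w.h.p.\ it is a forest. Root the forest and write the restriction of $Y'$ to the light vertices as $V+V^*$, where $V$ keeps the entries from parent to child. The rows of $V$ have disjoint supports, so this restriction has norm at most $2\lambda$.

Apply (a) to $H/\max(\sqrt c,\tau)$. W.h.p.\ the nonbacktracking matrix of $H$ has spectral radius $o(\sqrt L)$. By (b), the Hermitian matrix $M(s)-H(s)$ is then nonsingular for all $s\ge\lambda$. It tends to $I$ as $s\to\infty$, so it is positive definite at $s=\lambda$; this is the argument of \cite[Proposition 4.2]{BBK}. The same holds with $-H$ in place of $H$. We now restrict both inequalities to the light vertices. For large $N$ we have $\tau\le\lambda/2$. So at light vertices the entries of $M(\lambda)$ are at most $7/3$, and the absolute row sums of $\lambda H(\lambda)-H$ are at most $4\tau/3$. Hence the restriction of $H$ has norm at most $7\lambda/3+4\tau/3\le3\lambda$. Altogether the restriction of $X$ has norm at most $2(3\lambda+2\lambda)=10\lambda$.

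It remains to bound the row means. A light vertex $i$ has $g_i^2\le\sum_{j\sim i}x_{ij}^2\le\eta L$. For $\psi$ supported on the light vertices, the Cauchy--Schwarz inequality and \eqref{eq:heavy} give
\[
\sum_{i\text{ light}}\bar x_i^2\Big|\sum_{j\sim i}\psi_j\Big|^2\le\sum_{j\text{ light}}|\psi_j|^2\sum_{i\sim j,\ i\text{ light}}g_i^2\le3\lambda^2|\psi|^2 .
\]
This proves \eqref{eq:light}.

\subsection{No eigenvalues far from $K$}

We need a resolvent bound of Carleman type that does not depend on the dimension \cite{Gil}. If $\delta=\operatorname{dist}(z,\spec B)>0$ for a square matrix $B$, then
\begin{equation}\label{eq:res}
\|(z-B)^{-1}\|\le\sum_{k\ge0}\frac{\|B\|_{\rm F}^k}{\sqrt{k!}\;\delta^{k+1}} .
\end{equation}
To see this, bring $B$ to Schur form and expand in its strictly triangular part. A strictly triangular matrix $V$ with row norms $v_i$ satisfies $\|V^k\|^2\le\sum_{i_1<\dots<i_k}v_{i_1}^2\cdots v_{i_k}^2\le\|V\|_{\rm F}^{2k}/k!$.

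Let $z$ be at distance at least $\epsilon$ from $\sqrt{1+\epsilon}\,K$. Applying \eqref{eq:block} and \eqref{eq:res} to each block gives
\[
\|(z-U^{\rm h}/\sqrt L)^{-1}\|\le C_\epsilon:=\sum_{k\ge0}\frac{3^k}{\sqrt{k!}\;\epsilon^{k+1}} .
\]
The constant $C_\epsilon$ does not depend on $\eta$, so we may choose $\eta$ with $12\sqrt\eta\,C_\epsilon<1$. By \eqref{eq:light}, w.h.p.\ $z-U/\sqrt L$ is invertible for all such $z$ simultaneously. As $\epsilon$ is arbitrary, Theorem~\ref{thm:shape} follows.\qed

\section{Two Inequalities for Chains}\label{app:chain}

Let $\Gamma=0$ and $|z|=1$. We call
\[
\omega_k=\frac{d_k^2+d_{k+1}^2+2\varepsilon_k\kappa\,d_kd_{k+1}}{\ell_k\ell_{k+1}}
\]
the cost of edge $k$. Reversing a chain preserves the costs. Inserting a small positive entry in front of $d_2$ adds one edge at the left end; as the entry tends to zero, the new cost tends to zero and the others tend to their old values. We may thus assume that the first and last edges are positive, so that $n=2m$.

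Suppose for now that $d_2,\dots,d_{n-1}>0$. Put $\rho_0=0$, $\rho_m=\infty$, and $\rho_j=d_{2j}/d_{2j+1}$ for $0<j<m$. When considering the positive edge $2j-1$ we write
\[
A=d_{2j-1},\qquad B=d_{2j},\qquad a=\rho_{j-1},\qquad b=1/\rho_j .
\]
Its cost is
\[
e_j=\frac{A^2+2\kappa AB+B^2}{\Lambda},\qquad\Lambda=(aA+B)(A+bB)=aA^2+(1+ab)AB+bB^2 .
\]

\subsection{The bound $\varphi(\frac12)\ge3$}

Let $\kappa=\frac12$. Put $\pi_j=A/(A+bB)\in[0,1]$ and $k(a)=a^2-a+1$. For $j\ge2$, the negative edge $2j-2$ costs $(1-\pi_{j-1})X$, where $X=k(a)A/(aA+B)$. Let $V(\rho)=\rho$ for $\rho\le1$ and $V(\rho)=2-1/\rho$ for $\rho\ge1$.

\emph{Step 1.} For all $a,b,A,B\ge0$ with $\Lambda>0$,
\begin{equation}\label{eq:V}
e_j\ge\delta:=V(1/b)-V(a).
\end{equation}
We may assume $a<1/b$. If $a$ and $1/b$ lie on the same side of $1$, then $\delta=(1-ab)/\max(a,b)$ with $\max(a,b)\ge1$. All three coefficients of $\delta\Lambda$ are then at most $1$, which proves the claim. Otherwise $a,b\le1$ and $\delta=2-a-b$. In this case
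\[
\Lambda(e_j-\delta)=\big((1-a)^2+ab\big)A^2+\big((1-b)^2+ab\big)B^2+\big(1-\delta(1+ab)\big)AB .
\]
The first two terms sum to at least $2\big((1-a)(1-b)+ab\big)AB$. The right-hand side is therefore at least $\big((1-a)(1-b)+ab(1+a+b)\big)AB\ge0$.

\emph{Step 2.} Let $C_j$ be the total cost of the edges $1,\dots,2j-1$. We claim that
\begin{equation}\label{eq:C}
C_j\ge\min(\rho_j,1)+\pi_j .
\end{equation}
If this holds for $j-1$, then the edges before edge $2j-1$ cost at least
\begin{equation}\label{eq:tail}
\min(a,1)+\min(1,X).
\end{equation}
This is also true for $j=1$, where $a=A=0$. If $X\ge1$, then \eqref{eq:C} follows from \eqref{eq:V} and $e_j\ge0$. Otherwise it suffices to prove $X+e_j-\pi_j\ge\delta'$, where $\delta'=\min(\rho_j,1)-\min(a,1)$. We have
\[
X+e_j-\pi_j=X+\frac{(1-a)A^2+B^2}{\Lambda}=\frac{(a^2-2a+2)A^2+k(a)bAB+B^2}{\Lambda}\ge0 .
\]
So we may assume $\delta'>0$, and hence $a<1$. The middle expression is then non-increasing in $b$, while $\delta'$ is constant for $b\le1$. It is enough to treat $b\ge1$, where $\delta'=1/b-a$. In that case
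\begin{align*}
\Lambda(X+e_j-\pi_j-\delta')&=\big((1-a)^2+1-\delta'a\big)A^2+\big((2a^2-a+1)b-1/b\big)AB+abB^2\\
&\ge\tfrac34A^2-aAB+aB^2\ge0 .
\end{align*}

\emph{Step 3.} Choose $j$ with $\rho_{j-1}\le1\le\rho_j$, so that $a,b\le1$. Apply \eqref{eq:tail} to the chain and to its reversal. With $Y=k(b)B/(A+bB)$, the total cost is at least
\[
a+\min(1,X)+e_j+b+\min(1,Y).
\]
By \eqref{eq:V}, $a+b+e_j\ge2$, so we are done if $X\ge1$ or $Y\ge1$. Otherwise put $s=a+b$ and $p=ab$. Then
\begin{align*}
\Lambda(s+X+Y+e_j-3)&=\big(2(1-a)^2+p\big)A^2+\big(2(1-b)^2+p\big)B^2+(2ps-5p+2s-2)AB\\
&\ge\big(2(1-a)(1-b)+p(2s-1)\big)AB .
\end{align*}
This is non-negative if $s\ge\frac12$. If $s<\frac12$, it is non-negative because $2(1-a)(1-b)\ge1\ge p$. So the total cost is at least $3$.

\emph{Step 4.} Suppose finally that $d_i\le0$ for some $2\le i\le n-1$, and take the smallest such $i$. Since $d_2=\ell_1$ and $d_3=\ell_2$ are positive, $i\ge4$. We show that the edges $1,\dots,i-2$ cost at least $3/2$. The same argument from the other end applies to a disjoint set of edges, and this completes the proof.

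Among these costs, $d_i$ enters only through the denominator $\ell_{i-1}$. Raising it to zero lowers them, so assume $d_i=0$. If $i=2j+1$, then $\rho_j=\infty$, and summing \eqref{eq:V} gives a cost of at least $2$. If $i=2j+2$, the cost is
\[
C_j+(1-\pi_j)(\rho_j+1/\rho_j-1).
\]
For $\rho_j\ge\frac12$ this is at least $3/2$ by \eqref{eq:C}. For $\rho_j<\frac12$ the last bracket exceeds $3/2$, so it suffices to show $C_j\ge2\pi_j$. This is trivial if $j=1$. Otherwise $e_j$ equals $\pi_j$ times its value at $b=0$, and \eqref{eq:V} gives $C_j\ge V(a)+\pi_j(2-V(a))\ge2\pi_j$.\qed

\subsection{The bound $\varphi(0)\ge3.22$}

For $\kappa=0$ the signs $\varepsilon_k$ do not affect the costs. It therefore suffices to show that the positive edges cost at least $1.61$. Replacing each $d_k$ by $|d_k|$ does not increase any cost, so by continuity we may assume $d_2,\dots,d_{n-1}>0$. Write $\rho_j=\tan\beta_j$ with $\beta_j\in[0,\pi/2]$, and let $(A,B)$ be proportional to $(\cos\tau,\sin\tau)$. Then
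\[
e_j=\frac{\cos\beta_{j-1}\sin\beta_j}{\sin(\beta_{j-1}+\tau)\sin(\beta_j+\tau)}\ge\frac{2\cos\beta_{j-1}\sin\beta_j}{1+\cos(\beta_j-\beta_{j-1})}.
\]
If $\beta_j\ge\beta_{j-1}$, the right-hand side is at least $2\tan\frac12(\beta_j-\beta_{j-1})$. So $e_j\ge\beta_j-\beta_{j-1}$ in all cases.

Choose $j$ with $\beta_{j-1}\le\pi/4\le\beta_j$. Put $\beta=\beta_{j-1}$, $\beta'=\pi/2-\beta_j$ and $s=\beta+\beta'$. The other positive edges cost at least $s$. Since $|\beta-\beta'|\le\min(s,\pi/2-s)$,
\[
\sum_ie_i\ge s+\frac{\cos s+\cos(\beta-\beta')}{1+\sin s}\ge s+\frac{\cos s+\max(\cos s,\sin s)}{1+\sin s}.
\]
On $(0,\pi/4)$ the last expression has derivative $1-2/(1+\sin s)<0$. On $(\pi/4,\pi/2)$ it has derivative $1+(\cos s-\sin s-1)/(1+\sin s)^2>0$. Its minimum is therefore $\pi/4+2(\sqrt2-1)>1.61$.\qed

\end{document}
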